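\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\OP}{\operatorname{OPT}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\hc}{\hat{c}}

\title{Capacitated Facility Location with Outliers and Partition Constraints}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Facility location and clustering}
\keywords{Approximation algorithms, capacitated facility location, outliers, round-or-cut}

\begin{document}

\maketitle

\begin{abstract}
We study metric facility location when facilities have hard capacities and only a prescribed number of clients from each group must be served.

In the Capacitated Partition Facility Location (C-PFL) problem, every facility has its own opening cost and its own capacity, and the clients are divided into $\omega$ groups, each with a coverage threshold. The goal is to meet all thresholds at minimum total opening and connection cost. The case $\omega=1$ is capacitated facility location with outliers. To our knowledge, constant factors were known for this case only when all opening costs are equal or when constraints may be violated.

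Our main result is a deterministic $36$-approximation for C-PFL that violates no constraint and runs in polynomial time for every fixed $\omega$. When $\omega$ is part of the input, no constant factor is possible unless $\mathrm{P}=\mathrm{NP}$. In that setting we give an $O(1/\epsilon)$-approximation that respects all capacities and exceeds each group's outlier allowance by a factor of $1+\epsilon$, rounded up. We also extend the main result to opening costs that are arbitrary nondecreasing functions of the load.

The main tool is a family of valid inequalities that lets us remove the difficulty caused by hard capacities without lowering the fractional coverage of any client.
\end{abstract}

\section{Introduction}

In the metric \emph{Facility Location} problem, we open some facilities and connect each client to an open one, paying the opening costs and the connection distances. Shmoys, Tardos and Aardal~\cite{STA97} gave the first constant-factor approximation by rounding a linear program (LP). The problem has since shaped the primal-dual method~\cite{JV01}, dual fitting~\cite{JMMSV03} and the analysis of local search~\cite{KPR00}.

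One classical extension limits the number of clients that a facility can serve. With \emph{soft capacities}, a facility may be bought several times, and the problem reduces to the uncapacitated one at a constant loss~\cite{JV01}. With \emph{hard capacities}, it may be bought only once, and the natural LP has an unbounded integrality gap. Constant factors first came from local search, for equal capacities~\cite{KPR00} and then for arbitrary ones~\cite{PTW01}; the latter ratio was later lowered to $5+\epsilon$~\cite{BGG12}. An, Singh and Svensson~\cite{ASS17} found the first relaxation with a constant gap, and Kao~\cite{Kao23} sharpened its analysis.

A second extension allows some clients to go unserved. Charikar et al.~\cite{CKMN01} introduced facility location with \emph{outliers} and gave a $3$-approximation, later improved to $2$~\cite{JMMSV03}. A single outlier budget may be spent entirely on one community, so recent work divides the clients into $\omega$ groups and sets a threshold for each. Without capacities, Inamdar and Varadarajan~\cite{IV18} showed that the best ratio for unbounded $\omega$ is $\Theta(\log\omega)$, and Bajpai, Chekuri and Kulkarni~\cite{BCK25} obtained a constant factor for fixed $\omega$; see also~\cite{DKR26b}.

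Much less is known when the two extensions meet, even for one group. Dabas and Gupta~\cite{DG22} handle equal capacities, with small violations of both the capacities and the number of outliers. Dabas, Garg and Gupta~\cite{DGG24} obtain a constant factor without violations when all opening costs are equal. We know of no earlier constant-factor approximation for general opening costs.

Our starting point is the work of Dabas, Khuller and Rivkin~\cite{DKR26a}, who combined capacities with group thresholds for vertex cover in hypergraphs of rank $f$. For constant $\omega$, they obtain the ratio $f+1$ for soft capacities with weights and $f+\epsilon$ for hard capacities without weights. They cannot have both weights and hard capacities, since these together make vertex cover as hard as Set Cover~\cite{CN06}. Their motivating application, locating fulfillment centers so that no neighborhood is neglected, does have unequal costs, hard capacities and group thresholds. It also has distances. We show that in a metric space all three features can be handled at once.

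\begin{definition}[Capacitated Partition Facility Location (C-PFL)]
The input consists of facilities $F$, clients $C$, and a metric $c$ on $F\cup C$, in which distinct points may be at distance zero. Each facility $i$ has an opening cost $w_i\ge0$ and an integer capacity $k_i\ge1$. The clients are partitioned into groups $C_1,\dots,C_\omega$ with integer thresholds $\rho_1,\dots,\rho_\omega$.

A feasible solution is a set $S\subseteq F$ and an assignment $\phi:C'\to S$ of a subset $C'\subseteq C$ such that:
\begin{enumerate}
\item \textbf{Capacities:} $|\phi^{-1}(i)|\le k_i$ for all $i\in S$.
\item \textbf{Thresholds:} $|C'\cap C_g|\ge\rho_g$ for all $g\in[\omega]$.
\end{enumerate}
Its cost is $\sum_{i\in S}w_i+\sum_{j\in C'}c_{\phi(j)j}$, and we seek a solution of minimum cost $\OP$.
\end{definition}

We write $n=|F|+|C|$, $\wmax=\max_i w_i$, and $o_g=|C_g|-\rho_g$ for the number of outliers allowed in group $g$. Costs and distances are scaled to integers. All of our algorithms are deterministic, and we have not tried to optimize the constants.

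\begin{theorem}\label{thm:main}
C-PFL has a $36$-approximation algorithm that runs in time $n^{O(\omega\log(\omega+1))}$ times a polynomial in the input length. In particular, capacitated facility location with outliers has a polynomial-time $36$-approximation for arbitrary capacities and opening costs.
\end{theorem}

The lower bound of~\cite{IV18} rules out a constant factor in polynomial time for unbounded $\omega$, unless $\mathrm{P}=\mathrm{NP}$. The next two results hold for any number of groups and avoid this bound in different ways. The second extends the uncapacitated bicriteria guarantee of~\cite{DKR26b} to hard capacities.

\begin{theorem}\label{thm:add}
In time polynomial in the input length, we can find a feasible solution to C-PFL of cost at most $36\OP+O(\omega\log(\omega+1))\cdot\wmax$.
\end{theorem}

\begin{restatable}{theorem}{thmBi}\label{thm:bi}
For every rational $\epsilon\in(0,1]$, we can find in polynomial time a solution of cost at most $24(1+1/\epsilon)\OP$ that respects all capacities and leaves at most $\lceil(1+\epsilon)o_g\rceil$ clients of each group $g$ unserved.
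\end{restatable}

\subparagraph*{Related Work} For the $k$-center objective, constant factors are known for capacities with a single outlier budget~\cite{CK14}, and for a fixed number of groups without capacities~\cite{AAKZ22,JSS22}. Group thresholds in uncapacitated set cover are treated in~\cite{IV18,CQZ19}. Mahdian and P\'al~\cite{MP03} study opening costs that depend on the load, in the setting where every client is served.

\subparagraph*{Organization of the paper} \Cref{sec:ideas} explains the obstacles and how we get past them. \Cref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:add}, and \Cref{sec:bi} proves \Cref{thm:bi}. \Cref{sec:univ} treats load-dependent costs. Two routine lemmas, marked ($\dagger$), are proved in the Appendix.

\subsection{Technical Challenges and Key Ideas}\label{sec:ideas}

The natural LP fails at a single location. Place $N+1$ clients there, all of which must be served, with a free facility of capacity $N$ and a facility of cost $1$ and capacity $N+1$. The LP pays $1/(N+1)$. An instance can hold any number of distant copies of this gadget. Guessing a few expensive facilities, as in~\cite{CKMN01,DKR26a}, therefore does not close the gap.

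An, Singh and Svensson~\cite{ASS17} overcome this by moving demand along alternating paths and shortcutting each path with the triangle inequality. It is tempting to treat the outliers of group $g$ as one more facility of capacity $o_g$. That facility would be at distance zero from clients that are far from each other, so a path through it cannot be shortcut. Replacing the thresholds by penalties does not help directly either, because a constant loss in the penalty becomes a constant loss in the number of outliers.

\subparagraph*{Preserving coverage} We open the facilities with large LP value and reassign demand to them. If a client $j$ has residual demand $d_j$, we require that a facility of small value $x_i$ serve at most $3x_id_j$ of it. This adapts the \emph{semi-rounded} solutions of~\cite{ASS17}. What is new is that we achieve this while keeping \emph{every client} covered at least as much as in the LP.

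Our proof uses prices instead of paths. If no such reassignment exists, duality puts a price on each client and each facility. We then ask how far these prices can fall when an integral solution opens some facilities of small value. By the triangle inequality, a client's price and the price of the facility serving it fall by nearly the same amount, and the two changes cancel. What is left is a linear inequality that cuts off the LP point. We use it in the round-or-cut framework of Carr et al.~\cite{CFLP00}.

\subparagraph*{Meeting the thresholds} Following~\cite{IV18,CQZ19}, we split the clients in two. \emph{Dense} clients have a constant fraction of their residual demand served, and we serve them completely. \emph{Sparse} clients leave room to serve more than the LP does, and a greedy algorithm uses this room to meet all thresholds together. As in~\cite{BCK25}, facilities with a large marginal gain are bought separately. There are few of them, and we pay for them by guessing the most expensive optimal facilities, as in~\cite{DKR26a}.

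\section{Hard-Capacitated Partition Facility Location}\label{sec:main}

We begin with an integer program. Write $w(x)=\sum_iw_ix_i$ and $c(y)=\sum_{i,j}c_{ij}y_{ij}$, and let $z_j=\sum_iy_{ij}$ be the coverage of client $j$.
\begin{align*}
\text{minimize}\quad & w(x)+c(y) \tag{IP}\label{ip}\\
\text{subject to}\quad & z_j\le1 && \forall j\in C\\
& \sum_{j\in C_g}z_j\ge\rho_g && \forall g\in[\omega]\\
& \sum_{j\in C}y_{ij}\le k_ix_i && \forall i\in F\\
& 0\le y_{ij}\le x_i\le1 && \forall i\in F,\ j\in C\\
& x,y\text{ integral.}
\end{align*}
A \emph{fractional solution} satisfies everything except integrality. As usual, only $x$ has to be rounded.

\begin{restatable}[$\dagger$]{lemma}{lemFlow}\label{lem:flow}
Given $S\subseteq F$ and integer thresholds, we can decide in polynomial time whether a fractional assignment to $S$ meets the capacities and thresholds. If one does, we can find an integral such assignment that costs no more than any fractional one.
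\end{restatable}

Taking $S=F$ decides whether the instance is feasible. From now on we assume that it is.

\subsection{The Residual LP}

Fix a rational parameter $\theta\in(0,2/3]$. Given a fractional solution $\langle x,y\rangle$, split the facilities into
\[
H=\{i\in F:x_i\ge\theta/24\}\qquad\text{and}\qquad L=F\setminus H.
\]
In the following LP, $x$, $y$ and $z$ are constants. The variables are $a_{hj}$, $b_{ij}$ and $d_j$, for $h\in H$, $i\in L$ and $j\in C$, and all are nonnegative.
\begin{align}
\text{minimize}\quad & \tfrac13c(a)+c(b) \tag{LP-RES}\label{lp:res}\\
\text{subject to}\quad & d_j+\sum_{h\in H}a_{hj}=1,\qquad \sum_{j\in C}a_{hj}\le k_h && \forall j\in C,\ h\in H \label{eq:high}\\
& b_{ij}\le3x_id_j,\qquad \sum_{i\in L}b_{ij}\le d_j && \forall i\in L,\ j\in C \label{eq:spread}\\
& \sum_{j\in C}b_{ij}\le\sum_{j\in C}y_{ij} && \forall i\in L \label{eq:load}\\
& d_j-\sum_{i\in L}b_{ij}\le1-z_j && \forall j\in C. \label{eq:cover}
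\end{align}
Here $a$ assigns demand to $H$, the residual demand is $d$, and $b$ assigns part of it to $L$. Constraint~\eqref{eq:cover} says that no client loses coverage. A \emph{residual solution} for $\langle x,y\rangle$ is a feasible solution of \ref{lp:res} of value at most $c(y)$.

The next lemma is the core of the paper. We prove it in Subsection~\ref{sec:cut}.

\begin{restatable}{lemma}{lemCut}\label{lem:cut}
Given a fractional solution $\langle x,y\rangle$, we can find in polynomial time either a residual solution for it, or a linear inequality that it violates and that every integral solution of \ref{ip} satisfies.
\end{restatable}

The ellipsoid method turns this into the following statement.

\begin{restatable}[$\dagger$]{lemma}{lemSearch}\label{lem:search}
In polynomial time, we can find a fractional solution $\langle x,y\rangle$ with $w(x)+c(y)\le\OP$, together with a residual solution for it.
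\end{restatable}

Let $\lambda=\lceil4\ln(\omega+1)\rceil$ and $\kappa=25\lambda\omega+1$. Subsections~\ref{sec:dense}--\ref{sec:full} show how to round a residual solution.

\begin{restatable}{lemma}{lemRound}\label{lem:round}
Let $\theta=2/3$. Given a fractional solution $\langle x,y\rangle$ and a residual solution for it, we can find in polynomial time a feasible integral solution of cost at most $36\,w(x)+12\,c(y)+\kappa\wmax$.
\end{restatable}

Lemmas~\ref{lem:search} and~\ref{lem:round} give \Cref{thm:add}. To obtain \Cref{thm:main}, we remove the additive term by guessing.

If an optimal solution opens at most $\kappa$ facilities, we find it by enumeration and \Cref{lem:flow}. Otherwise, guess the set $M$ of its $\kappa$ most expensive facilities, and let $w(M)$ be their total cost. Delete every facility outside $M$ that costs more than $\min_{i\in M}w_i$, and make the facilities in $M$ free. The new instance has optimum at most $\OP-w(M)$, and its largest opening cost is at most $w(M)/\kappa$. Apply the two lemmas to it and pay for $M$. The total is at most
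\[
36\bigl(\OP-w(M)\bigr)+w(M)+w(M)\le36\OP.
\]

\subsection{The Separating Inequality}\label{sec:cut}

\lemCut*

\begin{proof}
Solve \ref{lp:res}, and suppose that no residual solution exists. The dual is feasible, since the objective has nonnegative coefficients. So we can compute a dual solution of value greater than $c(y)$. Let $\beta_i\ge0$ and $\pi_j\ge0$ be its multipliers for \eqref{eq:load} and \eqref{eq:cover}, and put $\ell_{ij}=c_{ij}+\beta_i$ for $i\in L$. For an assignment $y'$ with coverages $z'$, define
\[
\Lambda(y')=c(y')+\sum_{i\in L}\beta_i\sum_{j}y'_{ij}+\sum_j\pi_j(1-z'_j).
\]
Thus $\Lambda$ charges a client $c_{hj}$ at a facility $h\in H$, $\ell_{ij}$ at a facility $i\in L$, and $\pi_j$ if it is unserved. Let $\cQ$ be the set of nonnegative $(a,b,d)$ satisfying \eqref{eq:high} and \eqref{eq:spread}. By weak duality,
\begin{equation}\label{eq:lag}
\tfrac13c(a)+\sum_{i\in L,\,j}\ell_{ij}b_{ij}+\sum_j\pi_j\Bigl(d_j-\sum_{i\in L}b_{ij}\Bigr)>\Lambda(y)\qquad\text{for all }(a,b,d)\in\cQ.
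\end{equation}

\textbf{The inequality.} For each client $j$, let $t_j$ be the largest $t\in[0,\pi_j]$ such that $\sum_{i\in L:\,\ell_{ij}<t}x_i\le1/3$. Let $N_j=\{i\in L:\ell_{ij}<t_j\}$. Then
\begin{equation}\label{eq:mass}
\sum_{i\in N_j}x_i\le\tfrac13,\qquad\text{and}\qquad \sum_{i\in L:\,\ell_{ij}\le t_j}x_i>\tfrac13\quad\text{if }t_j<\pi_j.
\end{equation}
Compute nonnegative $(a,d)$ minimizing $c(a)+\sum_jt_jd_j$ subject to \eqref{eq:high}, and let $A_j=\sum_{h\in H}c_{hj}a_{hj}$. We output the following inequality in the variables $\langle x',y'\rangle$:
\begin{equation}\label{eq:cut}
\Lambda(y')\ \ge\ \sum_{j\in C}\Bigl[A_j+d_jt_j-\sum_{i\in N_j}x'_i\bigl(d_j(t_j-\ell_{ij})+2A_j\bigr)\Bigr].
\end{equation}

\textbf{The point $\langle x,y\rangle$ violates it.} We extend $(a,d)$ to a point of $\cQ$. Set $b_{ij}=3x_id_j$ for $i\in N_j$, which uses at most $d_j$ by \eqref{eq:mass}. If $t_j=\pi_j$, leave the rest of $d_j$ unserved. Otherwise, \eqref{eq:mass} lets us send the rest to facilities with $\ell_{ij}=t_j$, at most $3x_id_j$ to each. In both cases the rest is charged $t_j$ per unit in \eqref{eq:lag}. Hence
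\[
\Lambda(y)<\tfrac13c(a)+\sum_jd_j\Bigl(t_j-3\sum_{i\in N_j}x_i(t_j-\ell_{ij})\Bigr).
\]
At $x'=x$, the right side of \eqref{eq:cut} is at least this large, because $A_j(1-2\sum_{i\in N_j}x_i)\ge A_j/3$ and $t_j-\ell_{ij}>0$ on $N_j$.

\textbf{Every integral solution satisfies it.} By the optimality of $(a,d)$, there are dual prices $v_j$ and $\gamma_h\ge0$ with $v_j\le t_j$ and $v_j\le c_{hj}+\gamma_h$ for all $j$ and $h$, such that
\begin{equation}\label{eq:cs}
a_{hj}>0\Rightarrow v_j=c_{hj}+\gamma_h,\qquad d_j>0\Rightarrow v_j=t_j,\qquad \gamma_h>0\Rightarrow\sum_ja_{hj}=k_h.
\end{equation}
Let $\langle x',y'\rangle$ be an integral solution, and let $S=\{i\in L:x'_i=1\}$. For a point $u\in F\cup C$, define $m(u)=\min_{i\in S}(c_{iu}+\beta_i)$, with $m(u)=\infty$ if $S$ is empty. The triangle inequality gives $m(u)\le m(u')+c_{uu'}$ for all $u,u'$. Lower the prices to
\[
v'_j=\min\{v_j,m(j)\},\qquad \gamma'_h=\min\{\gamma_h,m(h)\}\ge0.
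\]
Then $v'_j\le c_{hj}+\gamma'_h$ for $h\in H$, $v'_j\le\ell_{ij}$ for $i\in S$, and $v'_j\le\pi_j$. For each client, use the bound that matches its treatment in $y'$. Summing these bounds gives
\[
\sum_jv'_j\le\Lambda(y')+\sum_{h\in H}\gamma'_hk_h.
\]
If $\gamma'_h>0$, then $\gamma_h>0$, and so $k_h=\sum_ja_{hj}$. Since also $d_j+\sum_ha_{hj}=1$, we obtain
\begin{equation}\label{eq:perclient}
\Lambda(y')\ge\sum_{j\in C}\Bigl[d_jv'_j+\sum_{h\in H}a_{hj}(v'_j-\gamma'_h)\Bigr].
\end{equation}
It remains to compare the brackets of \eqref{eq:perclient} and \eqref{eq:cut} for each client $j$.
\begin{itemize}
\item Suppose $S\cap N_j=\emptyset$. Then $m(j)\ge t_j\ge v_j$, so $v'_j=v_j$. By \eqref{eq:cs} and $\gamma'_h\le\gamma_h$, the bracket in \eqref{eq:perclient} is at least $d_jt_j+A_j$. This equals the bracket in \eqref{eq:cut}.
\item Suppose $S\cap N_j\ne\emptyset$. Then $m(j)=\ell_{ij}$ for some $i\in S\cap N_j$, and $d_jv'_j=d_j\ell_{ij}$ by \eqref{eq:cs}. Whenever $a_{hj}>0$,
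\[
v'_j-\gamma'_h\ge\min\{v_j-\gamma_h,\ m(j)-m(h)\}\ge-c_{hj}.
\]
So the bracket in \eqref{eq:perclient} is at least $d_j\ell_{ij}-A_j$. The bracket in \eqref{eq:cut} is at most this value: subtracting the term for $i$ gives exactly $d_j\ell_{ij}-A_j$, and the other subtracted terms are nonnegative. \qedhere
\end{itemize}
\end{proof}

\subsection{Rounding the Dense Clients}\label{sec:dense}

Fix a fractional solution $\langle x,y\rangle$ and a residual solution $(a,b,d)$. We open $H$ and keep the assignment $a$. Clients with $d_j=0$ need no further attention. For the others, define
\[
q_{ij}=\frac{b_{ij}}{3x_id_j}\in[0,1],\qquad s_j=\frac1{d_j}\sum_{i\in L}b_{ij}=\sum_{i\in L}3x_iq_{ij},
\]
where $q_{ij}=0$ if $x_i=0$. Client $j$ is \emph{dense} if $s_j\ge\theta$ and \emph{sparse} otherwise. Let $b^D$ and $b^S$ be the restrictions of $b$ to the dense and the sparse clients, and let $W=\sum_{i\in L}w_ix_i$.

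We divide the capacity of each facility $i\in L$ in advance. Its \emph{share} for client $j$ is $d_jq_{ij}$. By \eqref{eq:load} we have $\sum_jb_{ij}\le k_ix_i$, so its shares total at most $k_i/3$. Its \emph{reserve} is a further $2k_i/3$. A facility that is opened once can supply all of its shares and its reserve simultaneously.

\begin{lemma}\label{lem:dense}
In polynomial time, we can open facilities of $L$ and fractionally assign to them the whole residual demand $d_j$ of every dense client. The assignment uses only reserves and shares for dense clients. The opening and connection costs total at most $(6\,c(b^D)+17W)/\theta$.
\end{lemma}

\begin{proof}
As in the treatment of soft capacities in~\cite{JV01}, we fold the opening costs into the distances. For $i\in L$ and dense $j$, let
\[
\hc_{ij}=c_{ij}+\frac{3w_i}{2k_i},\qquad p_j=\frac{\sum_{i\in L}b_{ij}\hc_{ij}}{\sum_{i\in L}b_{ij}},\qquad B_j=\{i\in L:\hc_{ij}\le2p_j\}.
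\]
Since $s_j\ge\theta$ and $\sum_jb_{ij}\le k_ix_i$,
\begin{equation}\label{eq:prices}
\sum_{j\text{ dense}}d_jp_j\le\frac1\theta\Bigl(c(b^D)+\frac32W\Bigr).
\end{equation}
Markov's inequality gives $\sum_{i\in B_j}3x_iq_{ij}\ge\theta/2$. Say that $j$ \emph{accepts} $i$ if $\hc_{ij}\le6p_j$. We proceed in three steps.

\begin{enumerate}
\item While some unopened $i\in L$ is accepted by dense clients whose unassigned demand totals at least $2k_i/3$, open $i$ and fill its reserve exactly with this demand. Let $P$ be the set of facilities opened in this step.

\item Consider each dense client $j$ with $\sum_{i\in B_j\cap P}3x_iq_{ij}\ge\theta/8$. Since $3x_i<\theta/8$ on $L$, we have $\sum_{i\in B_j\cap P}q_{ij}\ge1$. Assign what is left of $d_j$ to the shares for $j$ at $B_j\cap P$.

\item Every other dense client has $\sum_{i\in B_j\setminus P}3x_iq_{ij}>3\theta/8$, and hence $\sum_{i\in B_j\setminus P}x_i>\theta/8$. We cluster these clients as in~\cite{STA97}, scanning them by nondecreasing $p_j$. A client $j$ becomes a \emph{leader} if $B_j\setminus P$ is disjoint from the corresponding sets of all earlier leaders. It then opens the cheapest facility of $B_j\setminus P$. Otherwise, it follows an earlier leader whose set meets its own. Each client sends what is left of its demand to the reserve of the facility opened by itself or by its leader.
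\end{enumerate}

We check that clients accept their facilities in Step~3. This is clear for leaders. Let $j'$ follow $j$, let $i'\in B_j\cap B_{j'}$, and let $i$ be the facility opened by $j$. Then
\[
\hc_{ij'}\le\hc_{ij}+c_{i'j}+c_{i'j'}\le4p_j+2p_{j'}\le6p_{j'}.
\]
Since $i\notin P$, the stopping condition of Step~1 shows that $i$ receives less than $2k_i/3$ in Step~3. So its reserve suffices.

In all three steps, each unit of $d_j$ goes to a facility with $\hc_{ij}\le6p_j$. The total $\hc$-cost of the assignment pays for all connections. It also pays for opening $P$, because each $i\in P$ receives at least $2k_i/3$ units. By \eqref{eq:prices}, this cost is at most $(6\,c(b^D)+9W)/\theta$. A leader $j$ pays at most $\frac8\theta\sum_{i\in B_j\setminus P}w_ix_i$ for its facility. The leaders' sets are disjoint, so together they pay at most $8W/\theta$.
\end{proof}

\subsection{Rounding the Sparse Clients}\label{sec:sparse}

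Now let $\theta=2/3$, so that $3x_i<1/12$ for all $i\in L$. Let $T_g$ be the total amount that $b$ assigns from the sparse clients of $C_g$. We need only match these $\omega$ totals. We do so greedily, with a potential function in the spirit of~\cite{Young95}.

\begin{lemma}\label{lem:sparse}
In polynomial time, we can find $R\subseteq L$ and a fractional assignment to $R$ that serves at most $d_j$ of each sparse client $j$, and exactly $T_g$ from the sparse clients of each group $g$. It uses only shares for sparse clients. The opening and connection costs total at most $12\,c(b^S)+10W+\kappa\wmax$.
\end{lemma}

\begin{proof}
We ignore groups with $T_g=0$. Throughout the proof, $j$ ranges over sparse clients.

\textbf{Removing the distances.} Let $\mu_g=\frac1{T_g}\sum_{j\in C_g}\sum_{i\in L}c_{ij}b_{ij}$. For $j\in C_g$, put $q'_{ij}=q_{ij}$ if $c_{ij}\le12\mu_g$, and $q'_{ij}=0$ otherwise. Let $s'_j=\sum_{i\in L}3x_iq'_{ij}$. Then $s'_j<2/3$, and Markov's inequality gives $\sum_{j\in C_g}d_js'_j\ge\frac{11}{12}T_g$. For $R\subseteq L$, define
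\[
u_j(R)=\prod_{i\in R}(1-q'_{ij}),\qquad G_g(R)=\frac1{T_g}\sum_{j\in C_g}d_j\bigl(1-u_j(R)\bigr).
\]
Call $g$ \emph{satisfied} if $G_g(R)\ge1$. Since $1-u_j(R)\le\min\{1,\sum_{i\in R}q'_{ij}\}$, the shares at $R$ can then serve exactly $T_g$ from group $g$, within distance $12\mu_g$. Over all groups this costs at most $\sum_g12\mu_gT_g=12\,c(b^S)$. It remains to find a cheap set $R$ that satisfies every group.

\textbf{Progress of one group.} For $i\notin R$, let $\Delta_{gi}=G_g(R\cup\{i\})-G_g(R)$, and write $u_j=u_j(R)$. We have $u_j\sum_{i\in R}q'_{ij}\le1-u_j$, because $u_j(1+\sum_{i\in R}q'_{ij})\le\prod_{i\in R}(1-q'_{ij})(1+q'_{ij})\le1$. Therefore
\begin{align}
\sum_{i\in L\setminus R}3x_i\Delta_{gi}
&=\frac1{T_g}\sum_{j\in C_g}d_ju_j\Bigl(s'_j-\sum_{i\in R}3x_iq'_{ij}\Bigr)\notag\\
&\ge\frac1{T_g}\sum_{j\in C_g}d_j\Bigl(s'_j-\frac23(1-u_j)-\frac1{12}(1-u_j)\Bigr)
\ \ge\ \frac34\Bigl(\frac{11}9-G_g(R)\Bigr).\label{eq:drift}
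\end{align}

\textbf{The greedy algorithm.} Put $\psi_g=\frac{11}9-G_g(R)$, and let $\Psi(R)=\sum_g\psi_g^\lambda$, summed over the unsatisfied groups. For these groups, $\frac29<\psi_g\le\frac{11}9$. Adding a facility never increases $\Psi$. Let $\delta_i=\Psi(R)-\Psi(R\cup\{i\})$. Start with $R=\emptyset$, and repeat the following while some group is unsatisfied.
\begin{itemize}
\item \emph{Large step.} If $\Delta_{gi}\ge1/(25\lambda)$ for some unsatisfied $g$ and some $i\in L\setminus R$, add $i$ to $R$.
\item \emph{Small step.} Otherwise, among the facilities with $\delta_i>0$, add one that minimizes $w_i/\delta_i$.
\end{itemize}
Each group causes at most $25\lambda$ large steps. So the large steps and the very last step together cost at most $\kappa\wmax$.

Consider a small step. For every unsatisfied $g$ and every $i\in L\setminus R$, we have $\lambda\Delta_{gi}/\psi_g<1/5$. Adding $i$ thus lowers the term of $g$ by at least
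\[
\psi_g^\lambda-(\psi_g-\Delta_{gi})^\lambda\ge\lambda\Delta_{gi}\psi_g^{\lambda-1}\Bigl(1-\frac{\lambda\Delta_{gi}}{\psi_g}\Bigr)\ge\frac45\lambda\Delta_{gi}\psi_g^{\lambda-1}.
\]
This remains true if $g$ becomes satisfied, as its term then disappears. Multiplying by $x_i$, summing over $i$ and $g$, and applying \eqref{eq:drift}, we get
\[
\sum_{i\in L\setminus R}x_i\delta_i\ge\frac\lambda5\Psi(R).
\]
In particular, some $\delta_i$ is positive, so the step is well defined and the algorithm ends within $|L|$ steps. By averaging, the chosen facility has $w_i/\delta_i\le5W/(\lambda\Psi(R))$. Unless this is the last step, it follows that
\[
w_i\le\frac{5W}\lambda\cdot\frac{\delta_i}{\Psi(R)}\le\frac{5W}\lambda\ln\frac{\Psi(R)}{\Psi(R\cup\{i\})}.
\]
Initially $\Psi\le\omega(11/9)^\lambda$, and just before the last step $\Psi>(2/9)^\lambda$. The logarithms therefore sum to at most $\ln\omega+\lambda\ln(11/2)<2\lambda$. So the small steps before the last step cost at most $10W$.
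\end{proof}

\subsection{The Full Algorithm}\label{sec:full}

\lemRound*

\begin{proof}
Open $H$ and the facilities given by Lemmas~\ref{lem:dense} and~\ref{lem:sparse}, and add their two assignments to $a$. Facilities in $H$ respect their capacities by \eqref{eq:high}. A facility in $L$ supplies its reserve and each of its shares at most once, so its load is at most $k_i$ even if both lemmas open it. No client is served by more than one unit. By \eqref{eq:cover}, the amount served from group $g$ is at least
\[
\sum_{j\in C_g}\Bigl(1-d_j+\sum_{i\in L}b_{ij}\Bigr)\ge\sum_{j\in C_g}z_j\ge\rho_g.
\]
With $\theta=2/3$, the cost is at most
\[
\Bigl(36\sum_{h\in H}w_hx_h+c(a)\Bigr)+\bigl(9\,c(b^D)+25.5\,W\bigr)+\bigl(12\,c(b^S)+10W+\kappa\wmax\bigr).
\]
This is at most $36\,w(x)+12\,c(y)+\kappa\wmax$, since $c(a)+12\,c(b)\le12\bigl(\frac13c(a)+c(b)\bigr)\le12\,c(y)$. \Cref{lem:flow} makes the assignment integral.
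\end{proof}

The algorithm of \Cref{thm:main} returns the cheapest solution found by the following steps.
\begin{enumerate}
\item For each set of at most $\kappa$ facilities, compute a best assignment by \Cref{lem:flow}.
\item For each set $M$ of $\kappa$ facilities, form the modified instance. If it is feasible:
\begin{enumerate}
\item Find a fractional solution and a residual solution by \Cref{lem:search}, with $\theta=2/3$.
\item Open $H$ and the facilities of Lemmas~\ref{lem:dense} and~\ref{lem:sparse}.
\item Assign the clients by \Cref{lem:flow}.
\end{enumerate}
\end{enumerate}
There are $n^{O(\kappa)}$ sets, where $\kappa=O(\omega\log(\omega+1))$. Each takes time polynomial in the input length, with an exponent independent of $\omega$. This proves \Cref{thm:main}.

\section{Arbitrarily Many Groups}\label{sec:bi}

Lemmas~\ref{lem:search} and~\ref{lem:dense} lose nothing as the number of groups grows. Because \eqref{eq:cover} holds for each client separately, we can lower $\theta$ and discard the residual demand of the sparse clients.

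\thmBi*

\begin{proof}
Apply \Cref{lem:search} with $\theta=\epsilon/(1+\epsilon)$. Open $H$, keep the assignment $a$, and serve the dense clients by \Cref{lem:dense}. The cost is at most
\[
\frac{24}\theta\sum_{h\in H}w_hx_h+c(a)+\frac{6\,c(b)+17W}\theta\le\frac{24}\theta\bigl(w(x)+c(y)\bigr)\le24\Bigl(1+\frac1\epsilon\Bigr)\OP.
\]
Only the residual demand of sparse clients is unserved. For a sparse client, \eqref{eq:cover} gives $(1-\theta)d_j\le(1-s_j)d_j\le1-z_j$. The unserved amount in group $g$ is therefore at most
\[
\frac1{1-\theta}\sum_{j\in C_g}(1-z_j)\le(1+\epsilon)o_g.
\]
Now apply \Cref{lem:flow} with the thresholds $\max\{0,|C_g|-\lceil(1+\epsilon)o_g\rceil\}$.
\end{proof}

\section{Load-Dependent Opening Costs}\label{sec:univ}

In \emph{universal facility location}~\cite{MP03}, facility $i$ costs $w_i(r)$ when it serves $r$ clients. The function $w_i$ is nondecreasing, has $w_i(0)=0$, and may take the value $\infty$. This model includes hard capacities, soft capacities and concave costs.

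\begin{corollary}
For every fixed $\omega$, universal facility location with $\omega$ group thresholds has a polynomial-time $144$-approximation.
\end{corollary}

\begin{proof}
Round each positive finite value $w_i(r)$, for $1\le r\le|C|$, up to a power of two. For each finite value $\sigma$ that results, including zero, create a facility at the location of $i$. Its cost is $\sigma$, and its capacity is the number of loads $r\ge1$ whose rounded cost is $\sigma$.

To supply a load $r$ of rounded cost $\sigma$, open all copies of cost at most $\sigma$. They have enough capacity, and they cost at most $2\sigma\le4w_i(r)$. So the optimum grows by a factor of at most $4$. Conversely, suppose that the most expensive open copy of $i$ costs $\sigma$. The total load $r$ of the copies is then at most the largest load of rounded cost $\sigma$, so $w_i(r)\le\sigma$. Merging the copies therefore does not raise the cost, and \Cref{thm:main} gives the ratio $4\cdot36$.
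\end{proof}

\section{Conclusion}

For any fixed number of groups, hard capacities and coverage thresholds together change the approximability of metric facility location by only a constant factor. Our constant is much larger than the one known when all clients are served. Most of the loss occurs after \Cref{lem:cut}, and a more careful rounding should reduce it.

The exponent of our running time depends on $\omega$, only because of the guessing step. We do not know whether a constant factor can be achieved in time $g(\omega)\cdot\operatorname{poly}(n)$ for some function $g$. It is also natural to ask for a constant factor for the $k$-center objective with both hard capacities and group thresholds. Our rounding does not apply there, since it increases the number of open facilities by a constant factor.

\appendix

\section{Remaining Proofs from Section~\ref{sec:main}}

\lemFlow*

\begin{proof}
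Build a network with a node for each group, each client and each facility of $S$, and a sink. The node of group $g$ has supply equal to its threshold, and an arc of capacity $1$ to each client of $C_g$. Client $j$ has an arc of capacity $1$ and cost $c_{ij}$ to each $i\in S$. Facility $i$ has an arc of capacity $k_i$ to the sink. All other costs are zero.

A fractional assignment that meets the capacities and thresholds can be scaled down within each group to meet the thresholds with equality. It then gives a feasible flow of no greater cost. Supplies and capacities are integers, so whenever a feasible flow exists, an integral one of minimum cost can be found in polynomial time. This flow is the required assignment.
\end{proof}

\lemSearch*

\begin{proof}
For an integer $\Gamma$, let $K_\Gamma$ be the convex hull of the solutions of \ref{ip} of cost at most $\Gamma$. Its vertices are $0/1$ vectors. Given a separation oracle for such a polytope, the ellipsoid method finds a point in it or certifies that it is empty, in oracle-polynomial time~\cite[Theorem~6.4.1]{GLS88}.

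We answer a query $\langle x,y\rangle$ as follows. If it violates a linear constraint of \ref{ip} or the bound $w(x)+c(y)\le\Gamma$, we return that constraint. Otherwise we apply \Cref{lem:cut}. If the lemma gives an inequality, we return it. If it gives a residual solution, we stop and declare success.

Until we stop, every answer is a correct separation answer for $K_\Gamma$. If the method outputs a point of $K_\Gamma$, then \Cref{lem:cut} must give a residual solution for that point, since it violates no valid inequality. So each run either succeeds, with $w(x)+c(y)\le\Gamma$, or certifies that $\OP>\Gamma$.

We have $\OP>-1$, and the run with $\Gamma=\sum_iw_i+\sum_{i,j}c_{ij}$ succeeds because the instance is feasible. Binary search finds an integer $\Gamma$ for which the run succeeds and $\OP>\Gamma-1$. Since $\OP$ is an integer, $\Gamma\le\OP$.
\end{proof}

\end{document}
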